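\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[teo]{Remark}
\newcommand{\mc}{\mathbb C}\newcommand{\mz}{\mathbb Z}
\newcommand{\Ll}{\mathcal L}\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}\newcommand{\Dd}{\mathcal D}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}\newcommand{\fs}{\mathfrak s}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Mat}{Mat}

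\title{Azumaya Loci of Quantum Moduli Algebras at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface of negative Euler characteristic, with or without boundary, and $G$ a simply connected simple complex group. At an odd root of unity, subject to the usual coprimality conditions, the quantum moduli algebra of $(\Sigma,G)$ is finite over the ring of functions on a branched cover $\tilde X$ of the character variety. We prove that its Azumaya locus contains the smooth locus of $\tilde X$, and that the two coincide if and only if $\dim\tilde X\neq 6,8$. This leaves five exceptional pairs $(\Sigma,G)$. When $\Sigma$ has boundary we classify the simple modules over good characters, and in positive genus we compute their dimensions. For $G=\SL_2$ and closed surfaces, the results prove a conjecture of L\^e and Yu in genus at least three, contrary to a statement in the literature.
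\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n+1$ boundary components, so that $n=-1$ if $\Sigma$ is closed. We assume that $e=-\chi(\Sigma)=2g+n-1$ is positive. Let $G$ be a simply connected simple complex group of rank $m$, with $N$ positive roots, maximal torus $T$ and Weyl group $W$. Let $\epsilon$ be a root of unity of odd order $l\geq3$, prime to $|Z(G)|$, and prime to $3$ in type $G_2$. Fractional powers of $\epsilon$ are chosen among the $l$-th roots of unity. The subject of this paper is the quantum moduli algebra $\Mm$ of $(\Sigma,G)$ at $\epsilon$, a quantization of the variety $X$ of $G$-characters of $\pi_1(\Sigma)$. Our aim is to decide which central characters carry a simple module of the maximal dimension.

We begin with what is known. For $G=\SL_2$ and $g=0$, Baseilhac and Roche \cite{BR1} computed the center of the graph algebra $\Ll$, of which $\Mm$ is the invariant subalgebra. They identified the invariant part of that center with the functions on a finite cover of $X$, and showed that it lies in $\Mm$. For arbitrary $G$ and $g$, the centers and PI-degrees of $\Ll$ and of its invariants $\Ll^u$ under the small quantum group were obtained by Baseilhac, Faitg and Roche \cite{BR2,BFR}. They point out that Azumaya loci are hard to describe, and announce further work on $\Mm$ and on maximal orders. Ganev, Jordan and Safronov \cite{GJS} found the Azumaya locus of $\Ll$ for $n=0$, and showed that for closed surfaces $\Mm$ is Azumaya at good characters. The preprint \cite{Div} concerns the generic theory of closed surfaces in higher rank (division algebras and unicity), and we claim no priority for the generic rank in that case.

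For $\SL_2$ one deals with Kauffman bracket skein algebras. Their centers and PI-degrees are computed in \cite{FKL1,FKL2}, and smooth points of relative character varieties are shown to be Azumaya in \cite{FKL3}. Yu \cite{Yu} determined the Azumaya loci of the one-holed torus and the four-holed sphere. The work of Karuo and Korinman \cite{KK} is discussed below.

To state our results, let $\tilde G=G\times_{T/W}T/W$, the fiber product of the adjoint quotient map and of the map induced by $t\mapsto t^l$. Let $\tilde X\to X$ be the finite flat cover obtained by lifting each boundary holonomy $c_i$ to a point $\tilde c_i\in\tilde G$. It has dimension $e\dim G$, and $\tilde X=X$ if $\Sigma$ is closed. Put
\[
d=l^{(g-1)\dim G+(n+1)N}=l^{(g-1)m+eN}.
\]
The algebra $\Mm$ is a finite $\Oo(\tilde X)$-module. A point of $\tilde X$ is called \emph{Azumaya} if the fiber of $\Mm$ there is $\Mat_d(\mc)$. A representation $\pi_1(\Sigma)\to G$ is \emph{irreducible} if its image lies in no proper parabolic subgroup, and \emph{good} if in addition its centralizer is $Z(G)$. We use the same words for points of $X$ and $\tilde X$.

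\begin{teo}\label{A}
If $\partial\Sigma\neq\emptyset$, then $\Mm$ is a maximal order of PI-degree $d$, with center $\Oo(\tilde X)$.
\end{teo}

The statements on the center and the degree follow quickly from \cite{BFR}. Our main result is the next one.

\begin{teo}\label{B}
Let $\Sigma$ be closed or not.
\begin{enumerate}
\item Every smooth point of $\tilde X$ is Azumaya.
\item A good point is Azumaya if and only if it is smooth, if and only if all the $\tilde c_i$ are smooth points of $\tilde G$.
\item If $e\dim G>8$, every Azumaya point is good.
\item The Azumaya locus equals the smooth locus if and only if $e\dim G\notin\{6,8\}$.
\end{enumerate}
\end{teo}

The exceptions in (4) are the four-holed sphere, the two-holed torus and the closed surface of genus two for $\SL_2$, and the three-holed sphere and the one-holed torus for $\SL_3$. The first of them is due to Yu \cite{Yu}. We also rely on his theorem for one case, the one-holed torus for $\SL_2$.

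At good points we describe all simple modules, Azumaya or not, in terms of the unrestricted quantum group $U$. The notation is explained in Section~\ref{sec:good}.

\begin{teo}\label{C}
Let $\partial\Sigma\ne\emptyset$ and let $\rho$ be good. The simple $\Mm$-modules over $[\rho]\in X$ are, without repetition, the nonzero spaces
\begin{equation}\label{mult}
\Hom_U(V_0,\ H_1\otimes\dots\otimes H_g\otimes V_1\otimes\dots\otimes V_n).
\end{equation}
Here the $H_j$ are fixed modules of dimension $l^{\dim G}$, and $V_i$ runs over the simple modules of the fiber of $U$ attached to $c_i$. If $g\geq1$, all these spaces are nonzero, of dimension
\begin{equation}\label{dim}
l^{(g-1)\dim G}\dim V_0\cdots\dim V_n .
\end{equation}
\end{teo}

L\^e and Yu \cite{LY} conjectured that the Azumaya locus of the skein algebra of a closed surface is its smooth locus. Theorem~\ref{B} gives this for $g\geq3$ (Corollary~\ref{skein}). This \emph{contradicts} the main theorem of \cite{KK}, according to which all non central diagonal characters are Azumaya. We agree with \cite{KK} in genus two. In higher genus the module of dimension $d$ at a diagonal character is graded, occupies several degrees, and the skein algebra preserves the degree. Remark~\ref{example} gives a numerical example.

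Some questions are left open. In the five exceptional cases we produce singular Azumaya points but do not list them all. In genus zero we prove \eqref{dim} only under a regularity assumption, which suffices for Theorem~\ref{B}. Other roots of unity are not considered.

Section~\ref{sec:prel} collects the results we use. Good characters are treated in Section~\ref{sec:good}, the other characters in Section~\ref{sec:bad}, and closed surfaces in Section~\ref{sec:closed}. The proofs are completed in Section~\ref{sec:smooth}, and Section~\ref{sec:skein} concerns skein algebras.

\section{Graph algebras at roots of unity}\label{sec:prel}

Until the end of Section~\ref{sec:bad} we assume $\partial\Sigma\neq\emptyset$. The fiber of a module $\Aa$ at a point $y$ is written $\Aa(y)$, and ``rs'' means regular semisimple. We denote by $Q\subset P$ the root and weight lattices, by $B\supset T$ a Borel subgroup, and by $G^0=BB^-$ the big cell. Orthogonals refer to the Killing form.

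\subsection{The quantum group}
Let $\Gamma$ be Lusztig's quantum group at $\epsilon$, let $u\subset\Gamma$ be the small quantum group, with positive part $u^+$, and let $U$ be the simply connected De Concini--Kac quantum group. We use the following results of \cite{DK,DKP,BG1,BG2}, with the conventions of \cite{BR1}.

\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item $U$ has finite global dimension and is free of rank $l^{\dim G}$ over a central Hopf subalgebra $\Oo(G^*)$, where $G^*\subset B\times B^-$. The fibers $U(x)$ are Frobenius algebras, and $U(1)=u$. The map $\sigma\colon G^*\to G^0$, $x\mapsto x_+x_-^{-1}$, is finite \'etale. We call $\sigma(x)$ the \emph{holonomy} of a $U(x)$-module. The tensor product of a $U(y)$-module and a $U(x)$-module is a $U(yx)$-module, with $\sigma(yx)=x_+\sigma(y)x_-^{-1}$. It is free if one factor is free.
\item $\tilde G$ is irreducible and the center of $U$ is $\Oo(G^*\times_G\tilde G)$. The PI-degree is $l^N$, and the Azumaya locus is the smooth locus. If $\sigma(x)$ is rs, then $U(x)$ is a product of $l^m$ matrix algebras.
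\item Along the preimage under $\sigma$ of a conjugacy class, the family of algebras $U(x)$ is locally analytically trivial.
\item If $\sigma(x)\in B$, then $U(x)$ contains $u^+$ and is free over it, and the Cartan part of $U(x)$ has $l^m$ characters $\lambda\in T$. On a highest weight vector of weight $\lambda$ the center acts through the class of $t(\lambda)\in T$, a fixed translate of $\lambda^2$. The $t(\lambda)$ are the $l$-th roots of the $T$-component of $\sigma(x)$.
\end{enumerate}

\subsection{Graph algebras}
Write points of $R=\Hom(\pi_1(\Sigma),G)=G^{2g+n}$ as $\rho=(a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n)$, and put
\begin{equation}\label{word}
c_0=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_n .
\end{equation}
Let $G_\rho$ be the centralizer of $\rho$, with Lie algebra $\fg_\rho$. Irreducible representations are those with closed orbit and finite $G_\rho$. They form an open set, as do the good ones, which are dense \cite{Ri}. We often use the following standard fact, valid for any reductive group (cf.\ \cite{Go}).

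\begin{itemize}
\item[$(*)$] If the $a_j,b_j$ vary freely and $c_1,\dots,c_n$ vary in their conjugacy classes, then the image of the differential of $c_0$ is $\fg_\rho^\perp$.
\end{itemize}
Let $\tilde R=R\times_{G^{n+1}}\tilde G^{n+1}$, so that $\tilde X=\tilde R\git G$. By $(*)$, the map
\begin{equation}\label{subm}
\tilde R\times G^{n+1}\to\tilde G^{n+1},\qquad (\tilde\rho,h_0,\dots,h_n)\mapsto(h_i\tilde c_ih_i^{-1})_i
\end{equation}
is smooth wherever $\fg_\rho=0$.

The graph algebra $\Ll=\Ll_{g,n}^\epsilon$ has the following properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item It is a $\Gamma$-module algebra, graded by $Q$, and is the braided tensor product of $g$ copies of $\Ll_{1,0}$ and $n$ copies of $\Ll_{0,1}$. It is a domain, free of finite rank over the central Frobenius subalgebra $\Oo(R)$. A function of weight $\beta$ on $R$ has degree $l\beta$. Moreover $\Ll_{0,1}\otimes_{\Oo(G)}\Oo(G^*)=U$. See \cite{BR2,BFR}.
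\item There is an equivariant algebra map $\mu\colon\Ll_{0,1}\to\Ll$, the quantum moment map, which restricts to $c_0^*$ on $\Oo(G)$ and is built from those of the factors by the coproduct. After base change to $G^*$, the action of $h\in U$ through $u$ is $\alpha\cdot h=\sum\mu(Sh_{(1)})\,\alpha\,\mu(h_{(2)})$. The algebra $\Ll^u$ is the centralizer of the image of $\mu$. See \cite{BFR}.
\item $\Ll^u$ has PI-degree $d$, and its center is the normal ring $\Oo(\tilde R)$. The coordinates of $\tilde c_i$ are the invariant elements of the $i$-th factor $\Ll_{0,1}$ for $i\geq1$, and their images under $\mu$ for $i=0$ \cite[Theorems 1.3 and 1.4]{BFR}.
\item $\Ll_{1,0}$ is Azumaya of degree $l^{\dim G}$ over the set of $(a,b)$ with $[a,b]\in G^0$ \cite[Theorem 1.1]{GJS}. (As $l$ is prime to $|P/Q|$, the algebra for $G$ is the pull-back of the one for the adjoint group.)
\item Cutting the one-holed torus along $a$ gives a pair of pants. Graph algebras are functorial in the marked surface and in the ribbon category \cite{BBJ}, so there is a morphism $\Ll_{0,2}\to\Ll_{1,0}$ compatible with the moment maps. It lies over $(a,b)\mapsto(a,a')$, where $a'=ba^{-1}b^{-1}$. It sends the first factor $\Ll_{0,1}$ onto a tensor factor of $\Ll_{1,0}$. The quantum trace of a $\Gamma$-module around the second hole and that of the dual module around the first hole have the same image, the two curves being parallel in the torus.
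\end{enumerate}

The quantum moduli algebra is $\Mm=\Ll^\Gamma=(\Ll^u)^G$, where $G$ acts through the quantum Frobenius map. Since $\Ll$ has a good filtration, this is also the specialization of the integral invariant algebra of \cite{BR1} (see \cite{GJS,BFR}). The center $Z(G)$ acts trivially on $\Ll^u$, whose degrees lie in $Q\cap lP=lQ$.

We need Alekseev's decomposition \cite{Al} in a local form. Put $\Dd=\Ll_{1,0}\otimes_{\Oo(G)}\Oo(G^*)$ and $Y=(G^2\times_GG^*)^g\times(G^*)^n$. Let $R^0\subset R$ be the open set on which, for each $k$, the product of the last $k$ of the $g+n$ factors in \eqref{word} lies in $G^0$. Every conjugacy class of $G$ meets $G^0$, so every $G$-orbit in $R$ meets $R^0$.

\begin{lem}\label{chart}
There is a finite \'etale cover $Y\to R^0$, which conjugates each of the $g+n$ factors, and a graded isomorphism
$\Ll\otimes_{\Oo(R)}\Oo(Y)\cong\Dd^{\otimes g}\otimes U^{\otimes n}$
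onto the ordinary tensor product. It preserves the invariant elements of each factor. It turns $\mu$ into the iterated coproduct of $U$ followed by the moment maps of the factors.
\end{lem}

\begin{proof}
Write $\Ll$ as the braided product of an algebra $\Aa$ and of the last factor. Base change the latter to $G^*$, and call the result $\Aa'$, with moment map $\mu'\colon U\to\Aa'$. With $\mathsf R$ the universal $R$-matrix, put
\[
\psi(\alpha\otimes\alpha')=\sum\alpha\cdot\mathsf R_{(1)}\otimes\mu'(\mathsf R_{(2)})\alpha' .
\]
This makes sense because $\mathsf R$ has coefficients in $U$ once its first leg is evaluated in a $\Gamma$-module. The map $\psi$ is bijective and of degree zero. The identities $(\Delta\otimes1)\mathsf R=\mathsf R_{13}\mathsf R_{23}$ and $(1\otimes\Delta)\mathsf R=\mathsf R_{13}\mathsf R_{12}$, together with (L2), show that it is multiplicative from the braided to the ordinary product. It is the map $\psi$ of \cite[\S6.2]{BR1}, and the formula for the moment map is the relation $\Phi_2\Delta=\Delta\Phi_1$ of \cite[\S6.5]{BR1}. On Frobenius twists $\mathsf R$ acts by $x_+$, where $x\in G^*$ is the coordinate of $\Aa'$. So on spectra $\psi$ conjugates the factors of $\Aa$ by $x_+$. Now repeat with $\Aa$. The image is $R^0$ because $c\in G^0$ if and only if $x_+cx_-^{-1}\in G^0$.
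\end{proof}

\subsection{Invariant elements}
The next lemma is a form of Kempf's descent lemma.

\begin{lem}\label{descent}
Let $\Aa$ be a $G$-equivariant finite algebra over an affine $G$-scheme of finite type, and $y$ a point with closed orbit. Suppose that $\Aa$ is locally free at $y$ and that $G_y$ acts trivially on $\Aa(y)$. Then, near the image of $y$ in the quotient, $\Aa^G$ is free and $\Aa$ is its pull-back. In particular the fiber of $\Aa^G$ is $\Aa(y)$.
\end{lem}

\begin{proof}
Restriction to the closed orbit maps $\Aa^G$ onto $\Aa(y)^{G_y}=\Aa(y)$. Lift a basis to invariant elements. The set where they are not a local basis is closed, $G$-stable and disjoint from $Gy$. Hence it lies in the zero set of an invariant function that is nonzero at $y$. Invert this function and take invariants.
\end{proof}

\begin{prop}\label{center}
$\Mm$ is a domain of PI-degree $d$, finite over its center $\Oo(\tilde X)$.
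\end{prop}

\begin{proof}
$\Mm\subset\Ll$ is a domain, and it is finite over $\Oo(X)$ because $\Ll^u$ is finite over $\Oo(R)$. Apply Lemma~\ref{descent} at a general good point. After inverting an element of $\Oo(X)$ we get $\Ll^u=\Oo(R)\otimes_{\Oo(X)}\Mm$. So the two algebras have the same PI-degree, and central elements of $\Mm$ are central in $\Ll^u$. By (L3) the center of $\Mm$ is $\Oo(\tilde R)^G$.
\end{proof}

Let $\tilde X_{<d}$ be the set of points over which $\Mm$ has a nonzero module of dimension less than $d$. It contains no Azumaya point. It is closed, being the support of the quotient of $\Mm$ by the standard polynomial identity of degree $2d-2$.

\section{Representations over good characters}\label{sec:good}

\subsection{Multiplicity spaces}
Fix $\xi\in Y$ above $\rho\in R^0$. Let $x_1,\dots,x_n\in G^*$ be its last coordinates, and $x_0$ the product of all its $G^*$-coordinates. Then $\sigma(x_0)=c_0$, and $\sigma(x_i)$ is conjugate to $c_i$. By Lemma~\ref{chart} and (L4), the simple $\Ll(\rho)$-modules are the
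\[
V=H_1\otimes\dots\otimes H_g\otimes V_1\otimes\dots\otimes V_n,
\]
where $H_j$ is the simple module of the $j$-th fiber of $\Dd$ and $V_i$ is a simple $U(x_i)$-module. Through $\mu$, the algebra $U(x_0)$ acts on $V$ as on a tensor product. We denote by $V_0$ a simple $U(x_0)$-module.

\begin{prop}\label{morita}
Assume that every $V$ is projective over $U(x_0)$. Then $\Ll^u$ is locally free over $\Oo(R)$ at $\rho$. The simple $\Ll^u(\rho)$-modules are, without repetition, the nonzero spaces $\Hom_U(V_0,V)$. The point $\tilde c_i$ of such a module is the central character of $V_i$. Finally, $\Ll^u$ is Azumaya of degree $d$ at each $\tilde\rho\in\tilde R$ above $\rho$ for which all the $\tilde c_i$ are smooth.
\end{prop}

\begin{proof}
Hats denote completion at $\xi$. The algebra $\Bb=\hat\Ll\otimes_{\Oo(G^*)}U^{\rm op}$ is finite and free over $\hat\Oo_Y$, and its simple modules are the $\Hom_\mc(V_0,V)$. It acts on $\hat\Ll$ by left and right multiplication, and $\End_\Bb(\hat\Ll)^{\rm op}=\hat\Ll^u$ by (L2).

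Inducing the bar resolution of $U(x_0)$ gives a projective resolution of $\Ll(\rho)$ over $\Bb(\xi)$. Hence
\[
\Ext^k_{\Bb(\xi)}\big(\Ll(\rho),\Hom_\mc(V_0,V)\big)=\Ext^k_{U(x_0)}(V_0,V).
\]
This vanishes for $k>0$, since projective $U(x_0)$-modules are injective. So $\Ll(\rho)$ is projective over $\Bb(\xi)$. As $\hat\Ll$ is free over $\hat\Oo_Y$, it is projective over $\Bb$. Its endomorphism ring is therefore free over $\hat\Oo_Y$. The simple modules of that ring are, without repetition, the nonzero spaces $\Hom_\Bb(\hat\Ll,S)$ with $S$ simple, and the case $k=0$ identifies them. The central characters are read off from (L3) and Lemma~\ref{chart}.

The algebra $\Bb$ is a pull-back of $\Dd^{\otimes g}\otimes U^{\otimes n}\otimes U^{\rm op}$. By (U2) and (L4) it is Azumaya over $\tilde R$ where all the $\tilde c_i$ are smooth. At such a point $\Ll^u$, which is nonzero there, is the endomorphism ring of a projective module over an Azumaya algebra. So it is Azumaya, and its degree is the generic one.
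\end{proof}

\begin{lem}\label{proj}
Every $V$ is projective over $U(x_0)$ in each of these cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $\fg_\rho=0$;
\item one of $c_0,\dots,c_n$ is rs;
\item $g\geq1$, $\rho\in T^{2g+n}$ and $a_1$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The idea comes from the support theory of complete intersections (cf.\ \cite{NP}). By (L4) and (U3), $V$ extends to an analytic family over a neighborhood of $\xi$ in the submanifold of $Y$ where the classes of $c_1,\dots,c_n$ are fixed. By $(*)$, $x_0$ is a submersion from this submanifold to $G^*$. Restricting the family to a local section gives a deformation of $V$ to a module over the completion of $U$ at $x_0$, which is free over $\hat\Oo_{G^*}$. By (U1) this module has a finite projective resolution, and the resolution stays exact on the fiber. So $V$ has finite projective dimension over the Frobenius algebra $U(x_0)$, and is projective.

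(b) Use (U2), and the fact that a tensor product with one projective factor is projective.

(c) By (L5) and Lemma~\ref{chart} for the pair of pants, $H_1$ is a direct sum of tensor products of two modules with rs holonomies. Conclude as in (b).
\end{proof}

\subsection{Uniform modules}
Call a $U(x)$-module \emph{uniform} if a nonzero multiple of it is free. A tensor product with one uniform factor is uniform. Since $U(x)$ is Frobenius, a uniform module $V$ satisfies $\dim\Hom_U(V_0,V)=l^{-\dim G}\dim V_0\dim V$, which is \eqref{dim}. Conversely, a projective module with these multiplicities is uniform.

\begin{lem}\label{two}
Let $Z,Z'$ be simple $U$-modules with rs holonomies. If the holonomy of $Z\otimes Z'$ is not central, then $Z\otimes Z'$ is uniform.
\end{lem}

\begin{proof}
The module $Z\otimes Z'$ is projective over some $U(x)$. Let $V_0$ be a simple $U(x)$-module. We must show that $\dim\Hom_U(V_0,Z\otimes Z')=l^{-m}\dim V_0$. By duality this dimension is a value of
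\[
f(Z_1,Z_2)=\dim\Hom_U(Z_1\otimes V_0,Z_2),
\]
where $Z_1$ and $Z_2$ are simple over $U(w)$ and $U(wx)$, and $\sigma(w)$, $\sigma(wx)$ are rs. As $U(w)\otimes V_0$ is free of rank $\dim V_0$, we have $\sum_{Z_1}f(Z_1,Z_2)=\dim V_0$. So it suffices to show that $f$ does not depend on $Z_1$.

Let $D\subset G$ be the hypersurface of non rs elements. The element $c=x_-^{-1}x_+$ is not central, and $\sigma(wx)$ is conjugate to $\sigma(w)c$. As $w$ varies, $Z_1$ and $Z_2$ run through the pull-backs under $\sigma$ of coverings of $G\setminus D$ and $G\setminus Dc^{-1}$. The function $f$ is locally constant on their fiber product.

The hypersurfaces $D$ and $Dc^{-1}$ have no common component. Indeed, suppose $D_1c=D_2$ for components $D_1,D_2$ of $D$. These are invariant under conjugation, so $D_1c'=D_2$ for all conjugates $c'$ of $c$. The stabilizer of $D_1$ under right translations is then an infinite closed normal subgroup, hence all of $G$, which is absurd.

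Since $G$ is simply connected and $\tilde G$ is irreducible, the meridians of $D$ generate a group acting transitively on the $Z_1$. Each component of $D$ meets $G^0$ and is not contained in $Dc^{-1}$. So each meridian is represented by a loop that is null-homotopic in $G^0\setminus Dc^{-1}$. Such a loop lifts to a loop in $G^*$ and fixes $Z_2$.
\end{proof}

To apply this to a handle we must make $a_1$ regular semisimple. Let $\Lambda\subset R$ be the manifold of irreducible representations for which $c_0,\dots,c_n$ lie in given conjugacy classes.

\begin{lem}\label{handle}
If $g\geq1$, the points at which $a_1$ is rs are dense in $\Lambda$.
\end{lem}

\begin{proof}
Write $a=a_1$, $b=b_1$, $a'=ba^{-1}b^{-1}$. Let $K$ be the connected centralizer of $a$. Let $J$ be the connected centralizer of $a$, $a'$ and all generators other than $a,b$. Their Lie algebras $\fk$ and $\fh$ satisfy $\fh\subset\fk$ and $\Ad_b^{-1}\fh\subset\fk$. Let $S$ be the largest central torus of $K$, with Lie algebra $\fs$. It contains the connected center $S_0$ of the centralizer of the semisimple part of $a$.

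Take a general point of a component of $\Lambda$. There are finitely many Jordan classes, so near this point $a$ stays in one of them. The tangent space to this class is $(1-\Ad_a)\fg+\fs_0=\fk^\perp+\fs_0$.

The variation $\delta a=\eta a$ changes $c_0$ by a vector whose scalar product with $\zeta\in\fh$ is $(\zeta-\Ad_b^{-1}\zeta,\eta)$. By modifying $b$ we can conjugate $a$ and $a'$ independently. So by $(*)$ for the cut surface, each $\eta$ orthogonal to $(1-\Ad_b^{-1})\fh$ is, modulo $\fk^\perp$, the variation of $a$ along a tangent vector to $\Lambda$. Hence $((1-\Ad_b^{-1})\fh)^\perp\subset\fk^\perp+\fs_0$. The Killing form is nondegenerate on $\fs_0$, so taking orthogonals gives
\[
\fk=(1-\Ad_b^{-1})\fh+\fs .
\]

Thus $i-j$ is onto, where $i,j\colon\fh\to\fk/\fs$ are induced by $1$ and $\Ad_b^{-1}$. We claim that $i$ and $j$ are both onto. Put $p=\dim i(\ker j)$ and $p'=\dim j(\ker i)$. The space $\ker j=\fh\cap\Ad_b\fs$ is the Lie algebra of a central torus of $J$. Its weights on $\fk$ span a space of dimension $p$, by maximality of $S$. They come in opposite pairs, because opposite weight spaces of $\fg$ are dual modules for $a$. As $\fh+\fs$ has weight zero, $\dim i(\fh)\leq\dim\fk/\fs-2p$. On the other hand
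\[
\dim\fk/\fs\leq\dim\,(i,j)(\fh)=\dim i(\fh)+p'.
\]
So $2p\le p'$, and symmetrically $2p'\leq p$. Therefore $p=p'=0$, and the claim follows.

We get $K=JS=(b^{-1}Jb)S$. So the groups $K$, $J$ and $b^{-1}Jb$ have the same unipotent elements. The subgroup $K_u$ that these generate is thus normalized by $b$ and centralized by the other generators. Since $\rho$ is irreducible, the unipotent radical of $K_u$ is trivial by the Borel--Tits theorem, and $K_u$ is semisimple. An automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector. Applying this to $\Ad_b$ and using $\fg_\rho=0$, we find $K_u=1$. So $K$ is a torus, and $a$ is rs.
\end{proof}

\begin{prop}\label{unif}
Let $g\geq1$ and $\rho\in R^0$. Assume that $\rho$ is good, or that $\rho$ is irreducible with $a_1$ rs and $[a_1,b_1]$ not central. Then every $V$ is uniform.
\end{prop}

\begin{proof}
Projective modules are rigid. So by Lemma~\ref{proj}(a) and (U3), the conclusion is a locally constant condition on the preimage of $\Lambda$ in $Y$. By Lemma~\ref{handle} we may assume that $a=a_1$ is rs. After a small conjugation, (L5) and Lemma~\ref{chart} decompose $H_1$ as a sum of $l^m$ modules $Z\otimes Z'$ with rs holonomies. If $[a,b]$ is not central, at $\rho$ or at points of $\Lambda$ arbitrarily near $\rho$, we conclude by Lemma~\ref{two}.

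It remains to treat a good $\rho$ near which $[a,b]$ is central on $\Lambda$. Let $\fg_1$ be the centralizer of $a,b$, and $\fg_2$ that of $c_0$ and the other generators. By $(*)$ the variations of $[a,b]$ along $\Lambda$ fill $\fg_1^\perp\cap\fg_2^\perp$. So $\fg=\fg_1+\fg_2$, and $\fg_2$ has codimension at most $m$. Non central conjugacy classes have dimension at least $2m$. Hence the other generators are central, and the centralizer of $a,b$ is $Z(G)$.

The set $G\rho\cap R^0$ is connected and $Y\to R^0$ is a finite cover, so we may assume $a\in T$. Then $b$ represents an element $w\in W$ with $T^w=Z(G)$. Let $t,t'\in T$ be the parameters of $Z,Z'$ given by (U4), so that $t^l=a$ and $t'^l=w(a)^{-1}$. By (L5), $t'\in Wt^{-1}$, and thus $t'=w(t)^{-1}$ because $a$ is regular. Again by (L5) the first factor acts faithfully on $H_1$, so each of the $l^m$ values of $t$ occurs once. As $|T^w|$ is prime to $l$, the products $tt'=t\,w(t)^{-1}$ are distinct. So the highest weights of the modules $Z\otimes Z'$ run through all characters of the Cartan part.

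Now $Z$ is induced from its highest weight line, and $Z'$ is freely generated over $u^+$ by its lowest weight line. Hence $Z\otimes Z'$ is induced from a character of the Cartan part, a fixed translate of its highest weight. Summing, $H_1$ is free of rank one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Conjugate $\rho$ into $R^0$. By Lemmas~\ref{descent} and~\ref{proj}(a) and Proposition~\ref{morita}, the fiber of $\Mm$ at $[\rho]$ is $\Ll^u(\rho)$, and its simple modules are as stated. Formula \eqref{dim} follows from Proposition~\ref{unif}.
\end{proof}

\begin{prop}\label{goodaz}
A good point of $\tilde X$ is Azumaya if and only if all the $\tilde c_i$ are smooth.
\end{prop}

\begin{proof}
Sufficiency follows from Proposition~\ref{morita} and Lemma~\ref{descent}. Suppose that $\tilde c_i$ is singular, and choose $V_0,\dots,V_n$ with central characters $\tilde c_0,\dots,\tilde c_n$. By (U2) they have dimension at most $l^N$, and $\dim V_i<l^N$. So the point lies in $\tilde X_{<d}$ whenever \eqref{dim} holds. This settles $g\geq1$.

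Let $g=0$, so that $n\geq2$. The set $\tilde X_{<d}$ is closed and the map \eqref{subm} is open, so we may assume that the $c_j$ with $j\neq i$ are in general position. The space \eqref{mult} is the space of invariants of $V_1\otimes\dots\otimes V_n\otimes V_0^*$, and also of ${}^*V_0\otimes V_1\otimes\dots\otimes V_n$, with the appropriate duals. One of these products has two adjacent factors of indices different from $i$. By general position Lemma~\ref{two} applies to them. The whole product is then uniform, and \eqref{dim} holds.
\end{proof}

\section{Characters with non central symmetries}\label{sec:bad}

\subsection{A lemma on weights}
Put $h=l-1$, an even integer, and
\[
\Theta=\prod_{\alpha>0}\big(1+{\rm e}^\alpha+\dots+{\rm e}^{h\alpha}\big)\in\mz[Q].
\]
We write $\doteq$ for equality up to a monomial. With $\varrho$ the half sum of the positive roots, $\Theta^e$ is a translate of the character of the simple $G$-module of highest weight $eh\varrho$. The support $\Pi$ of that character consists of the points of $Q$ in the convex hull of $W(eh\varrho)$. The factors of $\Theta$ given by the simple roots show that every coset of $lQ$ carries the same total multiplicity in $\Theta^e$, namely $l^{eN-m}$.

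\begin{lem}\label{weights}
Let $e\dim G>8$, and let $s\in T$ be non central. There is a root $\beta$ with $\beta(s)\neq1$ such that each coset of $lQ$ contains two elements $\nu$ and $\nu+l\beta$ of $\Pi$.
\end{lem}

\begin{proof}
The short roots generate $Q$ and are conjugate under $W$. So it suffices to show, for one short root $\beta$, that each coset of $lQ+\mz\beta$ contains a $\beta$-string of at least $2l=2h+2$ points of $\Pi$. This property persists when $e$ increases. It also passes from a subdiagram to the whole Dynkin diagram, because the factors of the remaining simple roots adjust the remaining coordinates modulo $l$. Five cases are left.

\emph{Type $A_1$, $e=3$.} The set $\Pi$ is a string of $3h+1$ points.

\emph{Type $A_2$, $e=2$.} The set $\Pi$ is a hexagon, whose $j$-th row from the middle has $4h+1-|j|$ points. Take $|j|\leq h/2$.

\emph{Type $G_2$, $e=1$.} As $\varrho$ dominates twice the highest short root, $\Pi$ contains the previous hexagon, built on the short roots.

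\emph{Type $B_2$, $e=1$.} Here $Q=\mz^2$, $\beta=(1,0)$, and $\Pi$ is given by $|x|,|y|\leq3h/2$ and $|x|+|y|\leq2h$. Each row with $|y|\le h/2$ has $3h+1$ points.

\emph{Type $A_3$, $e=1$.} Here $Q=\{(x,y,z)\in\mz^3: x+y+z\text{ even}\}$, $\beta=(1,-1,0)$, and $\Pi$ is given by $|x|,|y|,|z|\leq2h$ and $|x|+|y|+|z|\leq3h$. Each coset contains a $\beta$-line with $|z|\leq h/2$ and $|x+y|\leq h+1$. It has $1+\min(3h-|z|,\,4h-|x+y|)\geq2h+2$ points in $\Pi$.
\end{proof}

\subsection{Graded modules}
Fix $\rho_0\in T^{2g+n}$ such that $c_1,\dots,c_n$ are regular, as well as $a_1$ if $g\geq1$. Near $\rho_0$ the algebra $\Ll$ is analytically a product of matrix algebras, so each simple module $V$ extends to an analytic family. The fiber $\Ll(\rho_0)$ is $Q$-graded. Therefore $V$ has a compatible grading, unique up to a shift.

\begin{lem}\label{char}
At $\rho_0$ we have $\ch V\doteq l^{gm}\Theta^{2g+n}$. The weight spaces of the Cartan part of $U(x_0)$ are the sums of the graded pieces over the cosets of $lQ$.
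\end{lem}

\begin{proof}
Each $V_i$ is a baby Verma module, with character $\doteq\Theta$. By the PBW theorem, the fibers of $\Ll_{0,1}$ at points of $T$ have character $\doteq l^m\Theta^2$. Hence $\ch H_j\cdot\ch H_j^*\doteq l^{2m}\Theta^4$. The irreducible factors of $\Theta$ in the factorial ring $\mathbb Q[Q]$ are cyclotomic polynomials in the ${\rm e}^\alpha$, and each is self-dual up to a unit. So $\ch H_j\doteq l^m\Theta^2$.

Conjugation by $\mu(K_\nu)$ multiplies elements of degree $\beta$ by $\epsilon^{(\nu,\beta)}$. So $K_\nu$ acts on $V$ in degree $\beta$ by a constant times $\epsilon^{(\nu,\beta)}$. The pairing of $P/lP$ with $Q/lQ$ is perfect, which gives the second claim.
\end{proof}

By Lemma~\ref{proj} and (U4), $V$ is free over $u^+$ at $\rho_0$. This remains true at nearby $\rho$ with $c_0\in B$. There the highest weight vectors of weight $\lambda$ form a vector bundle $V^+_\lambda$. The algebra $\Ll^u$ acts on it, since it commutes with $\mu(U)$. By (U4), every point of $\tilde R$ above $\rho$ is the central character of some $V_\lambda^+$. At $\rho_0$ we have
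\begin{equation}\label{plus}
\ch V^{u^+}\doteq l^{gm}\Theta^{e},
\end{equation}
and $V_\lambda^+$ is the part of $V^{u^+}$ in one coset of $lQ$. In particular $\dim V_\lambda^+=l^{gm+eN-m}=d$.

Let $C\supset T$ be a connected reductive subgroup, and $B_C=B\cap C$. By $(*)$ for $C$, the map $c_0\colon C^{2g+n}\to C$ is transverse to $B_C$ at $\rho_0$. So a single irreducible component $F$ of $c_0^{-1}(B_C)\subset C^{2g+n}$ passes through $\rho_0$, and it has codimension $\dim C/B_C$.

\begin{lem}\label{dense}
The $C$-conjugates of any analytic neighborhood of $\rho_0$ in $F$ are Zariski dense in $C^{2g+n}$.
\end{lem}

\begin{proof}
$F$ is $B_C$-stable and contains $B_C^{2g+n}$, on which $c_0$ takes every unipotent value in $B_C$. A regular unipotent element of $C$ lies in only one Borel subgroup of $C$. So $C\times^{B_C}F\to C^{2g+n}$ has a finite nonempty fiber. Both varieties are irreducible of the same dimension, so the map is dominant.
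\end{proof}

Let $s\in Z(C)$, and choose $\tilde s\in T$ with $\tilde s^l=s$. Let $\tilde s$ act on $\Ll$ through the grading. On $\Ll^u$ and $\Oo(R)$ this is the action of $s$. So $\tilde s$ fixes $\Mm$ and acts on each fiber $\Ll(\rho)$ with $\rho\in C^{2g+n}$. For $\rho$ near $\rho_0$ it preserves the matrix factors. On $\End(V)$ it is then conjugation by an operator $\theta$, which depends analytically on $\rho$ and equals $\nu(\tilde s)$ in degree $\nu$ at $\rho_0$. The operator $\theta$ commutes with $\Mm$ and with the $K_\nu$, and rescales the $E_i$. So it preserves $V_\lambda^+$ for $\rho\in F$.

\begin{prop}\label{bad}
If $e\dim G>8$, every point of $\tilde X$ that is not good lies in $\tilde X_{<d}$.
\end{prop}

\begin{proof}
The closed orbit corresponding to such a point has a reductive stabilizer larger than $Z(G)$. So it meets $C^{2g+n}$, where $C$ is the centralizer of a non central $s\in T$. The group $C$ is connected because $G$ is simply connected.

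By \eqref{plus} and Lemma~\ref{weights}, each $V_\lambda^+$ has at $\rho_0$ two degrees differing by $l\beta$, with $\beta(\tilde s)^l=\beta(s)\neq1$. So $\theta$ is not scalar on $V_\lambda^+$, at $\rho_0$ and hence at all nearby $\rho\in F$. An eigenspace of $\theta$ is an $\Mm$-module of dimension less than $d$. Thus all points of $\tilde X$ above these $\rho$ lie in $\tilde X_{<d}$. By Lemma~\ref{dense}, these $\rho$ are Zariski dense in the image of $C^{2g+n}$ in $X$. Since $\tilde X\to X$ is open and $\tilde X_{<d}$ is closed, the whole preimage of this image lies in $\tilde X_{<d}$.
\end{proof}

\begin{prop}\label{exc}
If $e\dim G\in\{6,8\}$, there is an Azumaya point that is not good.
\end{prop}

\begin{proof}
Either $G=\SL_2$ and $e=2$, and we take $C=T$; or $G=\SL_3$ and $e=1$, and we take a Levi subgroup $C\cong{\rm GL}_2$. In both cases $eh\varrho$ is $l-1$ times the highest root, so $\Pi\cap lQ=\{0\}$. Hence some $V_\lambda^+$ is concentrated in one degree at $\rho_0$. The torus $Z(C)$ thus acts trivially on $\End(V_\lambda^+)$ at $\rho_0$. By rigidity of torus actions the same holds at nearby $\rho\in F$.

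For a general such $\rho$, Lemma~\ref{dense} shows that the orbit is closed, that $G_\rho=Z(C)$, and that all the $c_i$ are rs in $G$. By Proposition~\ref{morita} and Lemma~\ref{proj}(b), $\Ll^u$ is Azumaya at the central character $\tilde\rho$ of $V_\lambda^+$, with fiber $\End(V_\lambda^+)$. Apply Lemma~\ref{descent} at $\tilde\rho$.
\end{proof}

\section{Closed surfaces}\label{sec:closed}

Let $\Sigma$ be closed, so that $g\geq2$ and $e=2g-2$. We apply the previous sections to $\Sigma$ minus a disk, with $\Ll=\Ll_{g,0}$. Let $R_1=c_0^{-1}(1)\subset G^{2g}$, and let $I$ be the image under $\mu$ of the kernel of the counit. Following \cite{BBJ,GJS}, put
\[
\Aa=(\Ll/\Ll I)^u=\End_\Ll(\Ll/\Ll I)^{\rm op},\qquad\Mm=\Aa^G .
\]
These algebras are finite over $R_1$ and $X=R_1\git G$. The closed set $\tilde X_{<d}\subset X$ is defined as before. For $\rho\in R_1\cap R^0$, the simple $\Ll(\rho)$-module $V$ is unique. It is a module over $\Ll_{0,1}(1)=u$, and $\Aa$ acts on $V^u$.

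\begin{lem}\label{fiber}
If $V$ is projective over $u$, then $\Aa$ is locally free at $\rho$, with fiber $\End(V^u)$.
\end{lem}

\begin{proof}
Over the completion $\hat\Oo$ of $R_1$ at $\rho$, we have $\Ll=\End(\hat V)$ for a deformation $\hat V$ of the $u$-module $V$. This deformation is trivial because $V$ is projective. The left ideal $\Ll I$ consists of the endomorphisms that vanish on $\hat V^u=V^u\otimes\hat\Oo$. So $\Ll/\Ll I=\Hom(\hat V^u,\hat V)$, and its invariants form $\End(\hat V^u)$.
\end{proof}

\begin{lem}\label{closedchar}
Let $\rho_0\in T^{2g}$ with $a_1$ regular. Then $V$ is projective over $u$, and $\ch V^u$ is a translate of the part of $l^{gm}\Theta^e$ in one coset of $lQ$. In particular $\dim V^u=d$.
\end{lem}

\begin{proof}
Projectivity is Lemma~\ref{proj}(c). By Lemma~\ref{char} we can shift the grading so that $K_\nu$ acts by $\epsilon^{(\nu,\beta)}$ in degree $\beta$, and $\ch V\doteq l^{gm}\Theta^{e+2}$. Graded projective modules of this kind are determined by their characters, since the indecomposable ones have linearly independent characters. Let $u^0$ be the Cartan part of $u$. For a graded space $E$, viewed as a $u^0$-module by the same rule, $u\otimes_{u^0}E$ is projective with character $\doteq\Theta^2\ch E$. Hence $V\cong u\otimes_{u^0}E$ with $\ch E\doteq l^{gm}\Theta^e$. As $u$ is a Frobenius extension of $u^0$, the space $V^u$ is, up to a shift, one weight space of $u^0$ in $E$.
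\end{proof}

We use the following theorem \cite{Li,LS}. If $C$ is connected and semisimple with universal cover $\hat C$, if $z\in Z(\hat C)$, and if $g\geq2$, then the subvariety $\prod[a_j,b_j]=z$ of $\hat C^{2g}$ is irreducible. Its projection to $(a_1,b_1)$ is dominant, because the commutator map of $\hat C$ is dominant.

\begin{prop}\label{closed}
Good points of $X$ are Azumaya. If $e\dim G>8$, all other points lie in $\tilde X_{<d}$. If $G=\SL_2$ and $g=2$, there is an Azumaya point that is not good.
\end{prop}

\begin{proof}
At a good point $V$ is uniform by Proposition~\ref{unif}, so $\dim V^u=d$. Lemmas~\ref{fiber} and~\ref{descent} give the first claim, which is the Azumaya property of \cite{GJS} with the degree made explicit.

Let $e\dim G>8$. A point that is not good comes from $R_1\cap C^{2g}$, where $C$ is the centralizer of a non central element of $T$. Enlarging $C$ if its center is infinite, we may assume that it is a proper Levi subgroup or is semisimple.

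Suppose that $C$ is a Levi subgroup. Its derived group is simply connected, so $R_1\cap C^{2g}$ is irreducible. It contains the point $\rho_0$ of Lemma~\ref{closedchar}, near which $V^u$ is a vector bundle of rank $d$. Take a non central $s\in Z(C)$ and the corresponding operator $\theta$ of Section~\ref{sec:bad}. It preserves $V^u$ and commutes with $\Mm$. By Lemmas~\ref{closedchar} and~\ref{weights} it is not scalar on $V^u$ at $\rho_0$, nor therefore nearby. Its eigenspaces show that a dense subset of $R_1\cap C^{2g}$, hence all of it, maps into $\tilde X_{<d}$.

Suppose that $C$ is semisimple. Then $G$ is not of type $A$, so $\dim G>8$. Let $\rho$ be a general point of a component of $R_1\cap C^{2g}$. The pair $(a_1,b_1)$ is general in $C^2$, so it generates a dense subgroup of $C$, and $a_1$ and $[a_1,b_1]$ are rs in $G$. Both $\rho$ and $(a_1,b_1)$ are irreducible, with stabilizer $Z(C)$. After conjugating $\rho$ into $R^0$, Proposition~\ref{unif} and Lemma~\ref{fiber} give $\Aa(\rho)\cong\Mat_d(\mc)$. The first tensor factor of $\Ll$ yields a unital $G_\rho$-equivariant morphism
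\[
\Ll_{1,0}^u(a_1,b_1)\to\Aa(\rho).
\]
By Proposition~\ref{morita} the source is a product of Azumaya fibers. The group $G_\rho$ acts nontrivially on each of them: otherwise Lemma~\ref{descent} would contradict Proposition~\ref{bad} for the one-holed torus. So $G_\rho$ acts nontrivially on $\Aa(\rho)$, and the image of $\Mm$ is a proper subalgebra. By Burnside's theorem $[\rho]\in\tilde X_{<d}$. Again we conclude because $\tilde X_{<d}$ is closed.

Finally let $G=\SL_2$. The points $\rho_0$ of Lemma~\ref{closedchar} form a connected set, on which $\ch V^u$ is constant up to a shift. The Weyl reflection preserves this set and reverses the grading of $\Aa(\rho_0)=\End(V^u)$. So $\ch V^u$ is palindromic. For $g=2$, the coefficients of $\Theta^2$ in a coset of $lQ$ are $(j,l-j)$ with $0\le j<l$. As $l$ is odd, this forces $j=0$. Hence $G_{\rho_0}=T$ acts trivially on $\Aa(\rho_0)$, and Lemma~\ref{descent} shows that $[\rho_0]$ is Azumaya.
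\end{proof}

\section{Smooth points and end of the proofs}\label{sec:smooth}

\begin{lem}\label{smooth}
A good point of $\tilde X$ is smooth if and only if all the $\tilde c_i$ are smooth. If $e\dim G>3$, all points that are not good are singular.
\end{lem}

\begin{proof}
Let $\partial\Sigma\ne\emptyset$. Over the good locus $\tilde R\to\tilde X$ is a principal $G/Z(G)$-bundle, so the first claim follows from the smoothness of \eqref{subm}. If $\tilde X$ is smooth at a point, then so is $X$, by flat descent. The smooth locus of $X$ is the good locus when $m\geq2$ \cite{Ri} or $2g+n\geq3$ \cite{GLR}, and this covers $e\dim G>3$.

Let $\Sigma$ be closed. The good locus is smooth and symplectic \cite{Go}. Its complement is the union of the images of finitely many sets $R_1\cap C^{2g}$ as in Section~\ref{sec:closed}. These images have dimension at most $e\dim C+2\dim Z(C)$, and hence codimension at least $2em-2m\geq2$. Hamiltonian vector fields on $X$ lift to $G$-invariant vector fields on $R_1$ \cite{AKM}, which preserve fixed loci. So they are tangent to the complement of the good locus. Suppose $X$ were smooth at a point $x$ of this complement. The top power of the Poisson bivector has no zero outside codimension two, so it would not vanish at $x$. The Hamiltonian vector fields would then span $T_xX$, a contradiction.
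\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Statements (2) and (3) follow from Propositions~\ref{goodaz}, \ref{bad} and~\ref{closed} and Lemma~\ref{smooth}. If $e\dim G>3$, smooth points are good, which gives (1). Then (4) follows from (2), (3) and the exceptional points of Propositions~\ref{exc} and~\ref{closed}.

There remains $G=\SL_2$ with $e=1$. For the three-holed sphere $d=1$, so $\Mm=\Oo(\tilde X)$, and $\tilde X=\mc^3$. For the one-holed torus $\Mm$ is the Kauffman bracket skein algebra \cite{Fa}, whose Azumaya locus is its smooth locus by \cite{Yu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition~\ref{center} only maximality remains. The $\Oo(R)$-module $\Ll^u$ is the kernel of a map between finite free modules, so it is reflexive. Since $\Oo(R)$ is factorial and $G$ has no characters, a $G$-stable prime divisor in $R$ is defined by an invariant function. Hence closed subsets of codimension at least two in $X$ have preimages of codimension at least two in $R$. It follows that $\Mm=(\Ll^u)^G$ is reflexive over $\Oo(X)$, and so over the normal ring $\Oo(\tilde X)$. By Theorem~\ref{B}(1) it is Azumaya in codimension one. Such an order is maximal \cite{AG}.
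\end{proof}

\section{Applications to skein algebras}\label{sec:skein}

Let $G=\SL_2$, and let $K_\zeta(\Sigma)$ be the Kauffman bracket skein algebra at a root of unity $\zeta$ of odd order $l\geq3$. Put $\epsilon=\zeta^2$. The center of $K_\zeta(\Sigma)$ is $\Oo(\tilde X)$ and its PI-degree is $d$ \cite{FKL1,FKL2}.

\begin{cor}\label{skein}
If $\chi(\Sigma)\leq-3$, the Azumaya locus of $K_\zeta(\Sigma)$ is the smooth locus of $\tilde X$. In particular, for a closed surface of genus at least three it is the set of irreducible characters.
\end{cor}

\begin{proof}
If $\partial\Sigma\neq\emptyset$, Wilson loops identify $K_\zeta(\Sigma)$ with $\Mm$ \cite{BR1,Fa}, and Theorem~\ref{B} applies. Let $\Sigma$ be closed. Irreducible characters are Azumaya by \cite{GJS}. The Wilson loop map of $\Sigma$ minus a disk descends to a morphism $K_\zeta(\Sigma)\to\Mm$, because sliding a strand across the disk is trivial modulo $\Ll I$ (see \cite{GuJS}). This morphism matches the Chebyshev map with the Frobenius map \cite[\S8.3]{BR1}, up to signs that preserve reducibility. By Proposition~\ref{closed}, $K_\zeta(\Sigma)$ then has a nonzero module of dimension less than $d$ at every reducible character.
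\end{proof}

\begin{remk}\label{example}
Let $\Sigma$ be closed, with $g=3$ and $l=3$, so that $d=729$. The coefficients of $\Theta^4=(1+x+x^2)^4$ are $1,4,10,16,19,16,10,4,1$. Its three parts modulo $3$ are $(1,16,10)$, $(4,19,4)$ and $(10,16,1)$, and only the second is palindromic. So at a general diagonal character the module $V^u$ splits into three submodules, of dimensions
\[
108+513+108=729 .
\]
This is incompatible with the main theorem of \cite{KK}. In the same way, Corollary~\ref{skein} is incompatible with the statement in \cite{KK} on diagonal characters of open surfaces of positive genus, when $\chi(\Sigma)\le-3$. The proof in \cite{KK} argues that a $d$-dimensional module coming from non semisimple TQFTs is simple; we have not located the step that fails. The grading used here is of the same kind as the $\mz$-grading on the state spaces of those TQFTs \cite{BCGP}.
\end{remk}

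\begin{thebibliography}{99}\small
\bibitem{Al} A.~Alekseev, Integrability in the Hamiltonian Chern--Simons theory, \emph{St.\ Petersburg Math.\ J.} 6 (1995).
\bibitem{AKM} A.~Alekseev, Y.~Kosmann-Schwarzbach, E.~Meinrenken, Quasi-Poisson manifolds, \emph{Canad.\ J.\ Math.} 54 (2002).
\bibitem{AG} M.~Auslander, O.~Goldman, Maximal orders, \emph{Trans.\ Amer.\ Math.\ Soc.} 97 (1960).
\bibitem{BFR} S.~Baseilhac, M.~Faitg, P.~Roche, On the structure and representations of quantum graph algebras at roots of unity, arXiv:2601.08789.
\bibitem{BR1} S.~Baseilhac, P.~Roche, Unrestricted quantum moduli algebras.\ I.\ The case of punctured spheres, \emph{SIGMA} 18 (2022), 025.
\bibitem{BR2} S.~Baseilhac, P.~Roche, Unrestricted quantum moduli algebras, II: Noetherianity and simple fraction rings at roots of 1, \emph{SIGMA} 20 (2024).
\bibitem{BBJ} D.~Ben-Zvi, A.~Brochier, D.~Jordan, Integrating quantum groups over surfaces, \emph{J.\ Topol.} 11 (2018); Quantum character varieties and braided module categories, \emph{Selecta Math.} 24 (2018).
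\bibitem{BCGP} C.~Blanchet, F.~Costantino, N.~Geer, B.~Patureau-Mirand, Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants, \emph{Adv.\ Math.} 301 (2016).
\bibitem{BG1} K.~Brown, K.~Goodearl, Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension, \emph{J.\ Algebra} 198 (1997).
\bibitem{BG2} K.~Brown, K.~Goodearl, \emph{Lectures on algebraic quantum groups}, Birkh\"auser, 2002.
\bibitem{DK} C.~De Concini, V.~Kac, Representations of quantum groups at roots of 1, \emph{Progr.\ Math.} 92 (1990).
\bibitem{DKP} C.~De Concini, V.~Kac, C.~Procesi, Quantum coadjoint action, \emph{J.\ Amer.\ Math.\ Soc.} 5 (1992).
\bibitem{Div} Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces, preprint, arXiv:2612.37464.
\bibitem{Fa} M.~Faitg, Holonomy and (stated) skein algebras in combinatorial quantization, \emph{Quantum Topol.} 15 (2024).
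\bibitem{FKL1} C.~Frohman, J.~Kania-Bartoszy\'nska, T.~L\^e, Unicity for representations of the Kauffman bracket skein algebra, \emph{Invent.\ Math.} 215 (2019).
\bibitem{FKL2} C.~Frohman, J.~Kania-Bartoszy\'nska, T.~L\^e, Dimension and trace of the Kauffman bracket skein algebra, \emph{Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} 8 (2021).
\bibitem{FKL3} C.~Frohman, J.~Kania-Bartoszy\'nska, T.~L\^e, Sliced skein algebras and geometric Kauffman bracket, arXiv:2310.06189.
\bibitem{GJS} I.~Ganev, D.~Jordan, P.~Safronov, The quantum Frobenius for character varieties and multiplicative quiver varieties, arXiv:1901.11450.
\bibitem{Go} W.~Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv.\ Math.} 54 (1984).
\bibitem{GLR} C.~Gu\'erin, S.~Lawton, D.~Ramras, Bad representations and homotopy of character varieties, arXiv:1908.02915.
\bibitem{GuJS} S.~Gunningham, D.~Jordan, P.~Safronov, The finiteness conjecture for skein modules, \emph{Invent.\ Math.} 232 (2023).
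\bibitem{KK} H.~Karuo, J.~Korinman, Azumaya loci of skein algebras, arXiv:2211.13700.
\bibitem{LY} T.~L\^e, T.~Yu, Stated skein modules of marked 3-manifolds/surfaces, a survey, arXiv:2005.14577.
\bibitem{Li} J.~Li, The space of surface group representations, \emph{Manuscripta Math.} 78 (1993).
\bibitem{LS} M.~Liebeck, A.~Shalev, Fuchsian groups, finite simple groups and representation varieties, \emph{Invent.\ Math.} 159 (2005).
\bibitem{NP} C.~Negron, J.~Pevtsova, Support for integrable Hopf algebras via noncommutative hypersurfaces, \emph{Int.\ Math.\ Res.\ Not.} (2023).
\bibitem{Ri} R.~Richardson, Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups, \emph{Duke Math.\ J.} 57 (1988).
\bibitem{Yu} T.~Yu, Explicit representations and Azumaya loci of skein algebras of small surfaces, arXiv:2312.00446.
\end{thebibliography}

\end{document}
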